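\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\sH{\mathsf{H}}
\def\D{\mathsf{D}}
\def\Dfb{\mathsf{D^f_b}}
\def\cc{\mathsf{c}}
\def\lt{\otimes^{\mathbb{L}}}
\def\rHom{\mathbb{R}\mathsf{Hom}}
\def\dim{\operatorname{\mathsf{dim}}}
\def\depth{\operatorname{\mathsf{depth}}}
\def\width{\operatorname{\mathsf{width}}}
\def\height{\operatorname{\mathsf{ht}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Supp{\operatorname{\mathsf{Supp}}}
\def\hsup{\operatorname{\mathsf{hsup}}}
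\def\hinf{\operatorname{\mathsf{hinf}}}
\def\pd{\operatorname{\mathsf{pd}}}
\def\qpd{\operatorname{\mathsf{qpd}}}
\def\qpl{\operatorname{\mathsf{qpl}}}
\def\cx{\operatorname{\mathsf{cx}}}
\def\Gdim{\operatorname{\mathsf{Gdim}}}

\begin{document}

\title[Short proofs for quasi-projective dimension of complexes]{Short proofs for the quasi-projective dimension of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsui proved the Auslander--Buchsbaum, derived depth, and derived width formulas for complexes of finite quasi-projective dimension.
We obtain all three by substitution in one identity, whose proof takes a few lines.
We also simplify his theorems on complete intersections, on Serre's conditions, and on the symmetry of Ext vanishing.
Over a complete intersection, the required filtration is built from mapping cones of Eisenbud operators, and the residue field need not be infinite.
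\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All rings in this paper are commutative and noetherian, and $R$ is such a ring.

Gheibi, Jorgensen, and Takahashi \cite{GJT} defined the quasi-projective dimension of a module $M$ by means of complexes of projective modules whose homology modules are sums of copies of $M$.
They proved an Auslander--Buchsbaum formula and a depth formula for it, and Ferraro and Lyle \cite{FL} added the derived depth and width formulas.
Matsui \cite{Mat} carried the theory over to complexes, asking instead for a perfect complex filtered by shifts of $M$.
This leads to two invariants, the \emph{quasi-projective dimension} $\qpd_R(M)$ and the \emph{quasi-projective length} $\qpl_R(M)$, whose difference is written $\cc_R(M)$.

Our aim is to simplify the proofs of the results of \cite{Mat}.
The main one is the following, which is \cite[Theorem~1.1]{Mat} except that the homology of $N$ need not be finitely generated.

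\begin{thm}[Theorems \ref{AB}, \ref{DDF}, \ref{DWF}]\label{main}
Let $R$ be local, let $M$ be a homologically finite complex with $\qpd_R(M)<\infty$, and let $N$ be a homologically bounded complex.
\begin{enumerate}[\rm(1)]
\item $\qpd_R(M)=\depth(R)-\depth_R(M)$.
\item If $M\lt_RN$ is homologically bounded, then
\[\depth_R(M\lt_RN)=\depth_R(M)+\depth_R(N)-\depth(R).\]
\item If $\rHom_R(M,N)$ is homologically bounded, then
\[\width_R(\rHom_R(M,N))=\depth_R(M)+\width_R(N)-\depth(R).\]
\end{enumerate}
\end{thm}

The proof in \cite{Mat} develops estimates for filtrations and for cofiltrations, and then reduces each formula separately to a quoted theorem on perfect complexes.
We keep only one of those estimates, reproved as Lemma~\ref{edge}(1), and apply it once, to the functor $\rHom_R(k,-\lt_RN)$.
The three formulas come from putting $R$, $N$, and the Matlis dual of $N$ into the resulting identity.
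No cofiltration occurs, and none of the three formulas is assumed for perfect complexes.
The computation of this functor on a perfect complex is the classical one (see \cite{FI}), and the passage from depth to width by Matlis duality is taken from \cite{FL}.

The second result is \cite[Theorems~1.2 and 5.3]{Mat}, with the hypothesis of an infinite residue field removed.
Here $\cx$ stands for complexity.

\begin{thm}[Theorem \ref{CI}]
Let $R$ be the quotient of a local ring $Q$ by a regular sequence, and let $M$ be a non-acyclic homologically finite complex over $R$ with $\pd_Q(M)<\infty$; the last condition is automatic when $Q$ is regular.
Then $\qpd_R(M)<\infty$ and $\cc_R(M)\le\cx_R(M)$.
\end{thm}

Matsui changes the ring $Q$ by \cite[Theorem~5.9]{AGP}, and then uses a Cartan--Eilenberg resolution, its vertical truncations, and a spectral sequence.
We use none of these.
We lower the complexity by taking cones, as Bergh does in \cite{Ber}; Dey, Ferraro, and Gheibi \cite{DFG} recently applied Bergh's method to the finiteness of quasi-projective dimension for modules.
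What we add is that Eisenbud operators can be chosen to preserve a filtration, so that each cone lengthens the filtration by exactly one step.

The third result is \cite[Theorem~1.3]{Mat}, which is modeled on theorems of Sharif--Yassemi \cite{SY} and Celikbas--Piepmeyer \cite{CP}.

\begin{thm}[Theorems \ref{NIT}, \ref{Serre}]
Let $R$ be local, and let $M,N$ be homologically finite complexes such that $M$ is non-acyclic and $\qpd_R(M)<\infty$.
\begin{enumerate}[\rm(1)]
\item $\dim_R(N)\le\dim_R(M\lt_RN)+\qpd_R(M)+\cc_R(M)$.
\item If $n\ge0$ and $M\lt_RN$ is a homologically bounded complex satisfying $(S_{n+\cc_R(M)})$, then $N$ satisfies $(S_n)$.
\end{enumerate}
\end{thm}

For (1) we repeat Matsui's short argument.
For (2) we use the same ingredients as he does, but one chain of inequalities replaces his three cases.

The last result is \cite[Theorem~1.4]{Mat}.

\begin{thm}[Theorem \ref{symm}]
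Let $D$ be a dualizing complex for $R$, and let $M,N$ be homologically finite complexes such that $\qpd_R(M)$ and the Gorenstein dimension $\Gdim_R(M)$ are less than $\infty$.
Then
\[\Ext_R^{\gg0}(M,N)=0\iff\Ext_R^{\gg0}(N,M\lt_RD)=0.\]
\end{thm}

In \cite{Mat} this is deduced from the main theorem of Ajani, Martins, Mendoza Rubio, and Soto Levins \cite{AMMRSL}, which rests on Auslander bounds and Tate (co)homology.
We prove it directly, by showing that either vanishing condition makes an evaluation morphism invertible.

Section~2 contains the definitions and the one lemma on filtrations that we need.
Theorem~\ref{main} is proved in Section~3.
Section~4 treats complete intersections, the intersection theorem, and Serre's conditions, and Section~5 treats the vanishing of Ext.
No result of \cite{Mat} is assumed anywhere.

\section{Preliminaries}

This section fixes notation and compares a filtered complex with the complex that filters it.
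Our general reference for derived categories is \cite{CFH}.

\subsection{Conventions}

\begin{conv}
Complexes are indexed homologically.
We write $\D(R)$ for the derived category, $\simeq$ for its isomorphisms, and $\Dfb(R)$ for the subcategory of \emph{homologically finite} complexes, those with finitely generated total homology.
The supremum and infimum of $\{n\mid\sH_n(X)\ne0\}$ are denoted by $\hsup(X)$ and $\hinf(X)$; thus $\hsup(0)=-\infty$ and $\hinf(0)=\infty$.
A complex is \emph{perfect} if it lies in $\Dfb(R)$ and has finite projective dimension.

Over a local ring $(R,\fm,k)$ we put
\[
\depth_R(X)=-\hsup(\rHom_R(k,X)),\qquad \width_R(X)=\hinf(k\lt_RX).
\]
Note that $\depth_R(X)\ge-\hsup(X)$.
If $F$ is perfect, its minimal free resolution shows that $\pd_R(F)=\hsup(F\lt_Rk)\ge\hsup(F)$.
\end{conv}

\subsection{Filtrations}

The following notions are due to Matsui \cite{Mat}.

\begin{dfn}
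Let $M\in\Dfb(R)$ be non-zero.
A \emph{filtration} of a complex $F$ by $M$, with \emph{index interval} $[s,t]$ and \emph{range} $t-s\ge0$, is a sequence $0\simeq F^{t+1}\to F^t\to\cdots\to F^s\simeq F$ in $\D(R)$ that fits into exact triangles
\[
F^{i+1}\to F^i\to M[i]^{\oplus a_i}\to F^{i+1}[1]\qquad(s\le i\le t),
\]
where the $a_i$ are non-negative integers and $a_s,a_t>0$.
These triangles force $F\in\Dfb(R)$.
The filtration is \emph{quasi-projective} if $F$ is non-zero and perfect.
Taking infima over the quasi-projective filtrations by $M$, one sets
\[
\qpd_R(M)=\inf\{\pd_R(F)-t\},\qquad \qpl_R(M)=\inf\{\pd_R(F)-s\}.
\]
When such a filtration exists, $\cc_R(M)=\qpl_R(M)-\qpd_R(M)$.
One also sets $\qpd_R(0)=-\infty$.
\end{dfn}

The next lemma is a form of \cite[Lemma~2.9(1)]{Mat}.
Theorem~\ref{main} uses only its first part.

\begin{lem}\label{edge}
Let $F$ be filtered by $M$ with index interval $[s,t]$, and let $\Phi\colon\D(R)\to\D(R)$ be a covariant exact functor.
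\begin{enumerate}[\rm(1)]
\item If $\hsup(\Phi M)<\infty$, then $\hsup(\Phi F)=\hsup(\Phi M)+t$.
\item If $\hinf(\Phi M)>-\infty$, then $\hinf(\Phi F)=\hinf(\Phi M)+s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v\ge\hsup(\Phi M)$ be any integer.
For $i<t$, the complex $(\Phi M)[i]$ has no homology in degrees $\ge v+t$, so $\Phi F^{i+1}\to\Phi F^i$ is bijective on $\sH_{v+t}$.
Hence $\sH_{v+t}(\Phi F)\cong\sH_{v+t}(\Phi F^t)\cong\sH_v(\Phi M)^{\oplus a_t}$, and $a_t>0$ gives the claim.

(2) Let $u\le\hinf(\Phi M)$ be any integer.
Being an iterated extension of copies of $(\Phi M)[i]$ with $i>s$, the complex $\Phi F^{s+1}$ has no homology in degrees $\le u+s$.
Hence $\sH_{u+s}(\Phi F)\cong\sH_u(\Phi M)^{\oplus a_s}$, and $a_s>0$ gives the claim.
\end{proof}

\section{The Auslander--Buchsbaum, depth, and width formulas}

In this section $(R,\fm,k)$ is local, $M\in\Dfb(R)$ satisfies $\qpd_R(M)<\infty$, and $N$ is a homologically bounded complex.
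The three formulas hold by convention for $M\simeq0$, so we assume $M\not\simeq0$.
They all follow from the next identity.

\begin{prop}\label{key}
Let a perfect complex $F\not\simeq0$ be filtered by $M$ with index interval $[s,t]$.
If $M\lt_RN$ is homologically bounded, then
\[
\depth_R(N)-\depth_R(M\lt_RN)=\pd_R(F)-t.
\]
\end{prop}

\begin{proof}
Put $\Phi=\rHom_R(k,-\lt_RN)$.
Computed with an injective resolution of $N$, the object $\Phi R=\rHom_R(k,N)$ is a complex of $k$-vector spaces, hence a direct sum of shifts of $k$.
Since $F$ is perfect, $\Phi F\simeq F\lt_R\Phi R$ is the corresponding direct sum of shifts of $F\lt_Rk$.
Therefore
\[
\hsup(\Phi F)=\hsup(F\lt_Rk)+\hsup(\Phi R)=\pd_R(F)-\depth_R(N).
\]
On the other hand, $\hsup(\Phi M)\le\hsup(M\lt_RN)<\infty$, so Lemma~\ref{edge}(1) gives $\hsup(\Phi F)=t-\depth_R(M\lt_RN)$.
\end{proof}

Here, if one of the two depths is $\infty$, then so is the other, and the identity is to be read as $\depth_R(M\lt_RN)=\depth_R(N)-\pd_R(F)+t$.

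\begin{thm}[Auslander--Buchsbaum formula]\label{AB}
For every quasi-projective filtration by $M$,
\[
\qpd_R(M)=\pd_R(F)-t=\depth(R)-\depth_R(M).
\]
In particular, $\cc_R(M)$ is the least range of such a filtration.
\end{thm}

\begin{proof}
Proposition~\ref{key} with $N=R$ is the second equality.
Its right side does not depend on the filtration, which gives the first.
The last claim follows since $\pd_R(F)-s=\qpd_R(M)+(t-s)$.
\end{proof}

\begin{thm}[Derived depth formula]\label{DDF}
If $M\lt_RN$ is homologically bounded, then
\[\depth_R(M\lt_RN)=\depth_R(M)+\depth_R(N)-\depth(R).\]
\end{thm}

\begin{proof}
Substitute Theorem~\ref{AB} into Proposition~\ref{key}.
\end{proof}

\begin{thm}[Derived width formula]\label{DWF}
If $\rHom_R(M,N)$ is homologically bounded, then
\[\width_R(\rHom_R(M,N))=\depth_R(M)+\width_R(N)-\depth(R).\]
\end{thm}

\begin{proof}
Let $(-)^\vee$ be the Matlis dual, which is exact and faithful.
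Adjunction gives $\rHom_R(k,X^\vee)\simeq(k\lt_RX)^\vee$, so $\depth_R(X^\vee)=\width_R(X)$ for every complex $X$.
Represent $N$ by a bounded complex, and let $P$ be the minimal free resolution of $M$.
The evaluation map $P\otimes_RN^\vee\to\Hom_R(P,N)^\vee$ is an isomorphism, as each $P_i$ is free of finite rank and each degree involves finitely many $i$.
Thus $M\lt_RN^\vee\simeq\rHom_R(M,N)^\vee$, and the assertion is Theorem~\ref{DDF} for $N^\vee$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Complete intersections and intersection theorems}

The ring $(R,\fm,k)$ is still local in this section.
For $X\in\Dfb(R)$, let $\beta_n(X)$ be the rank of the $k$-vector space $\Ext^n_R(X,k)$.
The \emph{complexity} $\cx_R(X)$ is the least integer $d\ge0$ with $\beta_n(X)=O(n^{d-1})$.
It is zero exactly when $X$ is perfect.

\subsection{Filtrations from Eisenbud operators}

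Let $R=Q/I$, where $Q$ is local and $I$ is generated by a regular sequence $x_1,\ldots,x_h$.
We recall a construction from \cite[\S1]{Eis}.
Let $(G,\partial)$ be a complex of free $R$-modules of finite rank with chosen bases.
Lift the matrices of $\partial$ to matrices $\widetilde\partial$ over $Q$, and write $\widetilde\partial^2=\sum_jx_j\widetilde\tau_j$ entry by entry.
As $\widetilde\partial$ commutes with $\widetilde\partial^2$ and the $x_j$ form an $R$-basis of $I/I^2$, the reductions $\tau_j$ of the $\widetilde\tau_j$ are chain maps $G\to G$ of degree $-2$.
They are the \emph{Eisenbud operators}.
We write $\chi_j$ for the maps that they induce on the cohomology of $\Hom_R(G,k)$.

We quote the following classical theorem; see \cite[Theorem~3.1]{Gul}, and \cite{Eis,AS} for its formulation with these operators.

\begin{thm}[Gulliksen]\label{Gul}
Suppose that $G$ resolves a finitely generated $R$-module $C$ with $\pd_Q(C)<\infty$.
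For any choice of lifts, the $\chi_j$ make $\Ext_R^*(C,k)$ a finitely generated graded module over the polynomial ring $S=k[\chi_1,\ldots,\chi_h]$, with variables of degree $2$.
\end{thm}

Suppose instead that $G$ is bounded below and homologically finite, with $\pd_Q(G)<\infty$, and fix an integer $m\ge\hsup(G)$.
Then $G_{\ge m}$ is a shifted resolution of a module, and this module has finite projective dimension over $Q$ because $G$ and $G_{<m}$ do.
So $\Ext_R^{>m}(G,k)$ is a finitely generated graded $S$-module.
It follows that, for $n\gg0$, the numbers $\beta_n(G)$ are given by one polynomial for even $n$ and one for odd $n$.
The larger of their degrees is $\cx_R(G)-1$, where the zero polynomial has degree $-1$.

Fix a non-zero $M\in\Dfb(R)$ with $\pd_Q(M)<\infty$.
Let $G$ be a bounded below complex of free $R$-modules of finite rank.
By a \emph{strict filtration of range $r$} on $G$ we mean a chain of subcomplexes
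\[
G=G^0\supseteq G^1\supseteq\cdots\supseteq G^{r+1}=0,
\]
each spanned by part of one homogeneous basis of $G$, such that $G^i/G^{i+1}\simeq M[i]^{\oplus a_i}$ with $a_0,a_r>0$.
This is a filtration of $G$ by $M$ with index interval $[0,r]$.
In particular $G\in\Dfb(R)$ and $\pd_Q(G)<\infty$, and $G\not\simeq0$ by Lemma~\ref{edge}(1).

\begin{lem}\label{step}
If $G$ has a strict filtration of range $r$ and $\cx_R(G)>0$, then there is a complex $G'$ with a strict filtration of range $r+1$ and $\cx_R(G')=\cx_R(G)-1$.
\end{lem}

\begin{proof}
Use the given basis to construct the Eisenbud operators.
Lift each zero entry of $\partial$ to zero, and write each zero entry of $\widetilde\partial^2$ as $\sum_jx_j\cdot0$.
Then $\tau_j(G^i)\subseteq G^i$ for all $i,j$.

Assume first that $k$ is infinite.
Choose a linear form $\chi=\sum_j\bar b_j\chi_j$, with $b_j\in R$, outside every associated prime of $\Ext_R^{>m}(G,k)$ other than $(\chi_1,\ldots,\chi_h)$.
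Its kernel has finite length, so $\chi$ is injective on $\Ext_R^n(G,k)$ for $n\gg0$.
Put $\tau=\sum_jb_j\tau_j$ and define
\[
G'=G\oplus G[1],\qquad \partial(g,g')=(\partial g,\ \tau g-\partial g'),\qquad G'^{\,i}=G^i\oplus G^{i-1}[1],
\]
where $G^{-1}=G$ and $G^{r+2}=0$.
For $g\in G^i$, the element $(0,\tau g)$ lies in $G'^{\,i+1}$.
Hence each $G'^{\,i}$ is a subcomplex, and $\tau$ disappears from the successive quotients:
\[
G'^{\,i}/G'^{\,i+1}=(G^i/G^{i+1})\oplus(G^{i-1}/G^i)[1]\simeq M[i]^{\oplus(a_i+a_{i-1})}\qquad(a_{-1}=a_{r+1}=0).
\]
This is a strict filtration of range $r+1$.
The degreewise split sequence $0\to G[1]\to G'\to G\to0$ has connecting map $\pm\chi$ on $\Ext_R^*(-,k)$.
Thus $\beta_n(G')=\beta_n(G)-\beta_{n-2}(G)$ for $n\gg0$, and the complexity drops by one.

If $k$ is finite, choose $\chi$ in the same way over an algebraic closure.
Its coefficients lie in an extension $k'$ of finite degree $e$.
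A basis of $k'$ identifies $k'\otimes_k\Ext^*_R(G,k)$ with $\Ext^*_R(G^{\oplus e},k)$, and multiplication by the $j$th coefficient of $\chi$ is then induced by an $e\times e$ matrix $b_j$ over $R$.
The preceding paragraph applies to $G^{\oplus e}$ and $\tau=\sum_jb_j\otimes\tau_j$.
\end{proof}

\begin{thm}\label{CI}
If $M\in\Dfb(R)$ is non-zero and $\pd_Q(M)<\infty$, then $\qpd_R(M)<\infty$ and $\cc_R(M)\le\cx_R(M)$.
\end{thm}

\begin{proof}
The minimal free resolution of $M$ has a strict filtration of range $0$.
Applying Lemma~\ref{step} a total of $\cx_R(M)$ times, we reach a non-zero complex of complexity zero with a strict filtration of range $\cx_R(M)$.
This filtration is quasi-projective, and Theorem~\ref{AB} gives the bound.
\end{proof}

\subsection{The intersection theorem and Serre's conditions}

We now drop the assumption $R=Q/I$.
For a complex $X$, let $\Supp_R(X)$ be the set of primes $\fp$ with $X_\fp\not\simeq0$, and put $\dim_R(X)=\sup_\fp\{\dim(R/\fp)-\hinf(X_\fp)\}$.
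The complex satisfies $(S_n)$ if
\[
\depth_{R_\fp}(X_\fp)+\hinf(X_\fp)\ge\min\{n,\height\fp\}\qquad\text{for all }\fp\in\Supp_R(X).
\]
As in \cite{Mat}, we quote two standard inequalities.
For $N\in\Dfb(R)$, a non-zero perfect complex $F$, and a prime $\fp$, one has
\begin{align}
\dim_R(N)&\le\dim_R(F\lt_RN)+\pd_R(F),\label{eq:NIT}\\
\depth_R(N)&\le\depth_{R_\fp}(N_\fp)+\dim(R/\fp).\label{eq:loc}
\end{align}
The first is the new intersection theorem in the form \cite[Corollary~18.5.5]{CFH}, and the second is \cite[Lemma~A.6.2]{Chr}.

In the next two theorems, $M,N\in\Dfb(R)$, where $M$ is non-zero and $\qpd_R(M)<\infty$.
We put $c=\cc_R(M)$, and use Theorem~\ref{AB} to fix a quasi-projective filtration of $F$ by $M$ with $t-s=c$.

\begin{thm}\label{NIT}
One has $\dim_R(N)\le\dim_R(M\lt_RN)+\qpd_R(M)+c$.
\end{thm}

\begin{proof}
Lemma~\ref{edge}(2), applied to the functors $(-\lt_RN)_\fp$, gives $\dim_R(F\lt_RN)=\dim_R(M\lt_RN)-s$.
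Insert this in \eqref{eq:NIT}, and note that $\pd_R(F)-s=\qpd_R(M)+c$.
\end{proof}

\begin{thm}\label{Serre}
Let $n\ge0$.
If $M\lt_RN$ is homologically bounded and satisfies $(S_{n+c})$, then $N$ satisfies $(S_n)$.
\end{thm}

\begin{proof}
Let $\fp\in\Supp_R(N)$, and let $\fq$ be minimal in $\Supp_R(M)\cap V(\fp)$.
Our filtration localizes to one by $M_\fq$, and $F_\fq\not\simeq0$ by Lemma~\ref{edge}(1).
So $\qpd_{R_\fq}(M_\fq)<\infty$ and $\cc_{R_\fq}(M_\fq)\le c$.
The hypotheses therefore pass to $R_\fq$, while the inequality to be proved at $\fp$ is unchanged.
Thus we may assume that $\Supp_R(M)\cap V(\fp)=\{\fm\}$.

Put $\delta=\dim(R/\fp)$ and $\ell=\qpd_R(M)-\hinf(M)$.
Then $\ell\ge0$, because $\pd_R(F)-t\ge\hsup(F)-t=\hsup(M)$.
By Nakayama's lemma, $\hinf$ is additive on derived tensor products of homologically finite complexes.
As $M\lt_RR/\fp$ is supported at $\fm$, its dimension is $-\hinf(M)$, and Theorem~\ref{NIT} for $R/\fp$ reads $\delta\le\ell+c$.
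By \eqref{eq:loc} and Theorems~\ref{AB} and \ref{DDF},
\begin{align*}
\depth_{R_\fp}(N_\fp)+\hinf(N_\fp)
&\ge\depth_R(N)+\hinf(N)-\delta\\
&=\depth_R(M\lt_RN)+\hinf(M\lt_RN)+\ell-\delta\\
&\ge\min\{n+c,\dim(R)\}+\ell-\delta\\
&\ge\min\{n,\height\fp\}.
\end{align*}
The last step uses $c+\ell-\delta\ge0$ and $\dim(R)-\delta+\ell\ge\height\fp$.
\end{proof}

\section{Vanishing of Ext}

In this section $R$ need not be local.
We assume that it has a dualizing complex $D$, taken to be a bounded complex of injective modules, and write $X^\dagger=\rHom_R(X,D)$.
Grothendieck duality \cite[Theorem~18.2.3]{CFH} says that $X\simeq X^{\dagger\dagger}$ whenever each $\sH_i(X)$ is finitely generated.
Hence such an $X$ is homologically bounded if and only if $X^\dagger$ is.

The only consequence of $\Gdim_R(M)<\infty$ that we need is that $\rHom_R(M,R)$ is homologically bounded, which is immediate from a complete resolution of $M$.
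The proof below applies Lemma~\ref{edge} to a functor that vanishes on perfect complexes; Matsui treats Tate (co)homology in the same way in \cite[Lemma~6.6]{Mat}.

\begin{thm}\label{symm}
Let $M,N\in\Dfb(R)$.
If $\qpd_R(M)<\infty$ and $\rHom_R(M,R)$ is homologically bounded, then
\[\Ext_R^{\gg0}(M,N)=0\iff\Ext_R^{\gg0}(N,M\lt_RD)=0.\]
\end{thm}

\begin{proof}
We may assume $M\not\simeq0$.
Put $A=M\lt_RN^\dagger$ and $B=\rHom_R(N,M\lt_RD)$.
The homology of $A$ is degreewise finitely generated, $\hinf(A)>-\infty$, and $A^\dagger\simeq\rHom_R(M,N)$.
So the first vanishing condition says that $A$ is homologically bounded.
The evaluation map used for Theorem~\ref{DWF} gives $M\lt_RD\simeq\rHom_R(M,R)^\dagger$, which is homologically bounded.
So $\hsup(B)<\infty$, and the second condition says that $B$ is homologically bounded.

Fix a semi-projective resolution $L$ of $N$.
For a semi-projective complex $X$, let $\Phi X$ be the mapping cone of the natural chain map
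\[
X\otimes_R\Hom_R(L,D)\longrightarrow\Hom_R(L,X\otimes_RD).
\]
This construction respects homotopies, shifts, and mapping cones, so it defines an exact functor $\Phi$ on $\D(R)$.
It vanishes on $R$, hence on all perfect complexes, and there is an exact triangle $A\to B\to\Phi M\to A[1]$.

If $A$ is homologically bounded, then $\hsup(\Phi M)<\infty$.
If $B$ is, then $\hinf(\Phi M)>-\infty$.
In either case, Lemma~\ref{edge} applied to a quasi-projective filtration by $M$ shows that $\Phi M\simeq0$.
Then $A\simeq B$, and both are homologically bounded.
\end{proof}

\end{document}
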